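\documentclass{amsart}

\usepackage{a4wide,amssymb,mathrsfs}

\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\swapnumbers
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Remark}[subsection]{Remark}

\let\ph\varphi
\def\sA{{\mathscr A}}
\def\sR{{\mathscr R}}
\def\sS{{\mathscr S}}
\def\id{\mathrm{id}}
\def\Crext{\mathrm{Crext}}
\def\pair#1#2{\langle#1,#2\rangle}
\def\mat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Categorical rings via the cubical construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Mac~Lane \cite{ML} defined the cohomology of a ring $R$ by means of a
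differential graded ring $Q(R)$, the cubical construction of
\cite{EM}. Jibladze and Pirashvili \cite{JP} found that the third
cohomology group classifies categorical rings, that is, groupoids in
which the ring axioms hold up to coherent isomorphisms. We give a
short proof of their result. It is Theorem \ref{main} below, and
provides for every ring $R$ and every $R$-bimodule $B$ a bijection
\[
H^3(R;B)\approx\Crext(R;B),
\]
where on the right stand the equivalence classes of categorical rings
with $\pi_0=R$ and $\pi_1=B$.

One point in the statement needs care. The argument in \cite{JP} uses
that multiplication by an object is a monoidal functor for the
addition, and treats this as a consequence of the axioms listed there.
Quang showed that it is not a consequence \cite[Appendix]{Q}; see also
Elgueta \cite{E2}. We make it part of the definition, so that
categorical rings are the same as Quang's Ann-categories \cite{QHT}.
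This cannot be avoided: without it the two sides above may have
different cardinalities, as we check in \eqref{needed}.

In \cite{JP} the characteristic class is constructed and shown to be
invariant by means of sixteen large diagrams. Aldrovandi \cite{A}
recovers the classification from a theory of biextensions. The proof
closest to ours is that of Quang \cite{Q}. He passes to a skeleton, as
S\'\i nh \cite{S} had done for categorical groups. There the axioms
become twelve relations among five functions, with five further
relations for a change of choices, and he matches these against
Mac~Lane's equations one at a time.

We keep the skeleton, and the models attached to cocycles in
\cite{JP}, but replace the separate verifications by two observations.
The first concerns the addition. Its pentagon, hexagon and other
coherence conditions have been derived from the cubical equation
individually, by substitutions in \cite{Q} and by diagram chases, for
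arbitrary categories, in \cite{E1}; see also \cite{DP}. We get all of
them at once: the defect of such a condition is the value of a cocycle
on a cycle of $Q$, so it is additive in the variables, and it vanishes
when only one variable is nonzero. The second observation is that the
axioms linking addition with multiplication come in only two shapes.
On the skeleton each shape is a single formula in the differential of
$Q$. Apart from the definition of $Q$, the only result we take from
elsewhere is the coherence theorem for symmetric monoidal categories.

\section{Preliminaries on symmetric categorical groups}

A \emph{symmetric categorical group} is a symmetric monoidal groupoid
$(\sA,+,0)$ whose isomorphism classes of objects form a group
$\pi_0(\sA)$. We put $\pi_1(\sA)=\mathrm{Aut}(0)$ and write $\lambda$,
$\rho$ for the unit constraints; they agree at $0$.

By a \emph{sum} we mean an expression formed with $+$ from $0$ and
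from variables, no variable being repeated. The coherence theorem
\cite[XI.1]{CWM} says that any two formal composites of constraints
and their inverses, leading from one sum to another, are equal. In
particular there is a canonical \emph{interchange}
\[
(a+b)+(c+d)\to(a+c)+(b+d).
\]

\begin{Definition}
A \emph{distributor} on a functor $P$ between symmetric categorical
groups is a natural isomorphism $p:P(a+b)\to Pa+Pb$, subject to no
axiom. The identity functor carries the identity distributor, a
composite $PP'$ carries $p\circ P(p')$, and $P+P'$ carries $p+p'$
followed by the interchange. A natural transformation $\theta:P\to P'$
is \emph{additive} if $p'\circ\theta_{a+b}=(\theta_a+\theta_b)\circ p$.

For a sum $w$ not involving $0$, iteration of $p$ gives
$p_w:Pw(a,b,\dots)\to w(Pa,Pb,\dots)$. We say that $P$
\emph{preserves} a canonical isomorphism $\theta:w\to w'$ if
$p_{w'}\circ P\theta=\theta\circ p_w$.
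\end{Definition}

Since $-+a$ is an equivalence, any automorphism $\alpha$ of $a$ is
conjugate by $\lambda$ to $\beta+\id_a$ for a unique
$\beta\in\pi_1(\sA)$. We call $\beta$ the \emph{label} of $\alpha$ and
denote it by $|\alpha|$. The following facts are standard.

\begin{Lemma}\label{label}
Labels are invariant under conjugation by isomorphisms, the group
$\pi_1(\sA)$ is abelian, and $|\alpha+\alpha'|=|\alpha|+|\alpha'|$. If
$P$ has a distributor, then $|P\alpha|=P_\#|\alpha|$, where
$P_\#\beta=|P\beta|$.
\end{Lemma}

\begin{proof}
Invariance follows from the naturality of $\lambda$. As
$\lambda_0=\rho_0$, each $\beta\in\pi_1(\sA)$ is its own label, so
conjugation in $\pi_1(\sA)$ is trivial. Let $\beta=|\alpha|$. Both
$\alpha+\id_b$ and $\id_b+\alpha$ are conjugate to
$\beta+\id_{a+b}$, which gives the formula for $|\alpha+\alpha'|$.
Finally, $P\alpha$ is conjugate to $P(\beta+\id_a)$, hence to
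$P\beta+\id_{Pa}$.
\end{proof}

\section{Categorical rings and transport of structure}

\begin{Definition}\label{ring}
A \emph{categorical ring} is a symmetric categorical group $\sR$ with
a second monoidal structure, the product, having unit $1$ and unit
constraints $\lambda_\cdot$, $\rho_\cdot$, and with natural
isomorphisms
\[
r(s+t)\to rs+rt,\qquad(r+s)t\to rt+st.
\]
These are distributors on the functors $L_r=r\cdot-$ and
$R_t=-\cdot t$, and the following is required.
\begin{enumerate}
\item[(a)] The associativity constraint $(rs)t\to r(st)$ is additive
in each of its three variables, and $\lambda_\cdot$, $\rho_\cdot$ are
additive.
\item[(b)] The transformation $L_{r+s}\to L_r+L_s$ given by right
distributivity is additive.
\item[(c)] All $L_r$ and $R_r$ preserve the interchange.
\item[(d)] All $L_r$ and $R_r$ preserve the associativity constraint
of the addition.
\end{enumerate}
\end{Definition}

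Conditions (a)--(c) are the diagrams of \cite[\S2]{JP}, and (d) is the
condition discussed in the introduction. The ring $\pi_0(\sR)$ acts on
$\pi_1(\sR)$ on the left by $(L_r)_\#$ and on the right by $(R_r)_\#$.

A \emph{term} is an expression formed with both operations from $0$,
$1$ and variables. There are nine \emph{constraints} in \eqref{ring}
(four for the addition, three for the product and two for
distributivity), and each is a natural isomorphism between two terms.

\begin{Definition}
\emph{Comparison maps} for a functor $f$ are natural isomorphisms
\[
f_+:f(r+s)\to fr+fs,\quad f_\cdot:f(rs)\to fr\,fs,\quad
f_0:f0\to0,\quad f_1:f1\to1.
\]
By iteration they give $f_w:fw(r,s,\dots)\to w(fr,fs,\dots)$ for every
term $w$, and $f$ \emph{preserves} a constraint $\theta:w\to w'$ if
$f_{w'}\circ f\theta=\theta\circ f_w$. A \emph{2-homomorphism} is a
functor with comparison maps which preserves all the constraints,
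except possibly the symmetry.
\end{Definition}

This is the notion of \cite{JP}, with $f_+$ and $f_\cdot$ inverted.
Two 2-homomorphisms compose, with $(fg)_w=f_w\circ f(g_w)$. We consider
categorical rings with given identifications of $\pi_0$ with a ring
$R$ and of $\pi_1$ with an $R$-bimodule $B$. A 2-homomorphism inducing
the identity on $R$ and on $B$ will be called a \emph{congruence}, and
$\Crext(R;B)$ is the set of classes of such categorical rings under
congruences.

The next statement is the usual transport of structure; compare
\cite{K}.

\begin{Proposition}\label{transport}
Let $\sR$ be a categorical ring, $\sS$ a groupoid with two bifunctors
$+$, $\cdot$ and two objects $0$, $1$, and $f:\sS\to\sR$ an
equivalence with comparison maps. There are unique constraints on
$\sS$ which $f$ preserves. They make $\sS$ a categorical ring, and $f$
has a quasi-inverse which also preserves all constraints.
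\end{Proposition}

\begin{proof}
As $f$ is fully faithful, the formula
$f\theta=f_{w'}^{-1}\circ\theta\circ f_w$ defines the constraints of
$\sS$. This formula persists under composition and inversion. It
persists under sums and products of arrows, by the naturality of $f_+$
and $f_\cdot$. It persists under substitution of terms for variables,
by the naturality of $\theta$ and the identity
$f_{w(w_1,\dots,w_n)}=w(f_{w_1},\dots,f_{w_n})\circ f_w$. So $f$ takes
any diagram built from constraints to a conjugate of the same diagram
in $\sR$. Being faithful, it reflects all the axioms.

Choose a quasi-inverse $g$ and an isomorphism
$\varepsilon:fg\to\mathrm{Id}$. Define the comparison maps of $g$ by
requiring $w(\varepsilon)\circ f_w\circ f(g_w)=\varepsilon$ for
$w=r+s$, $rs$, $0$, $1$. By induction this holds for all terms. The
injective operation $w'(\varepsilon)\circ f_{w'}\circ f(-)$ then takes
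both $g_{w'}\circ g\theta$ and $\theta\circ g_w$ to
$\theta\circ\varepsilon$, so these are equal.
\end{proof}

\section{Mac Lane cocycles}

We recall the construction from \cite{ML}; see also
\cite[Chapter 13]{L}. An \emph{$n$-cube} in an abelian group $A$ is a
map $X:\{0,1\}^n\to A$. Let $X_i^0$, $X_i^1$ be its two faces in the
$i$th direction. The free abelian groups on cubes form a complex
$Q'(A)$, with
\[
\partial X=\sum_{i=1}^n(-1)^{i-1}
\left([X_i^0]+[X_i^1]-[X_i^0+X_i^1]\right).
\]
A cube is \emph{degenerate} if it is zero, or vanishes on a face, or
for some $i$ vanishes wherever the coordinates $i$ and $i+1$ differ.
The quotient of $Q'(A)$ by the degenerate cubes is $Q(A)$. We write
1-cubes as pairs $x=\pair{x_0}{x_1}$ and 2-cubes as matrices. Thus a
pair is degenerate if it has a zero entry, and a matrix is degenerate
if it has a zero row or column or is diagonal. Functions of cubes are
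extended linearly to chains.

For a ring $R$, the product $(XY)(e,e')=X(e)Y(e')$ makes $Q'(R)$ and
$Q(R)$ differential graded rings. They act on an $R$-bimodule $B$, the
0-cubes as elements of $R$ and all other cubes by zero.

\begin{Definition}
An \emph{$n$-cochain} is a $B$-valued function on sequences of cubes
in $R$ whose length and dimensions add up to $n$. It is
\emph{normalized} if it vanishes whenever one of the cubes is
degenerate. Its coboundary is $D\ph=\delta\ph+(-1)^n\ph\partial$,
where $\delta$ is the Hochschild differential and $\partial$ acts on
sequences by the graded Leibniz rule. The \emph{Mac~Lane cohomology}
$H^*(R;B)$ is the cohomology of the normalized cochains.
\end{Definition}

From now on $r,s,t,u$ are elements of $R$, while $x,y$ are 1-cubes,
$X$ is a 2-cube and $W$ is a 3-cube. A 3-cochain has the four
components $\ph(r,s,t)$, $\ph(r,x)$, $\ph(x,s)$, $\ph(X)$, and
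$D\ph=0$ means
\begin{align*}
r\ph(s,t,u)+\ph(r,st,u)+\ph(r,s,t)u&=\ph(rs,t,u)+\ph(r,s,tu),\tag{C1}\\
r\ph(s,x)+\ph(r,sx)-\ph(rs,x)&=\ph(r,s,\partial x),\tag{C2}\\
r\ph(x,t)+\ph(r,xt)-\ph(r,x)t-\ph(rx,t)&=\ph(r,\partial x,t),\tag{C3}\\
\ph(x,st)-\ph(x,s)t-\ph(xs,t)&=\ph(\partial x,s,t),\tag{C4}\\
\ph(\partial x,y)+\ph(xy)&=\ph(x,\partial y),\tag{C5}\\
r\ph(X)-\ph(rX)&=\ph(r,\partial X),\tag{C6}\\
\ph(X)s-\ph(Xs)&=\ph(\partial X,s),\tag{C7}\\
\ph(\partial W)&=0.\tag{C8}
\end{align*}
A 2-cochain has the components $\gamma(r,s)$, $\gamma(x)$, and
\begin{align*}
D\gamma(r,s,t)&=r\gamma(s,t)-\gamma(rs,t)+\gamma(r,st)-\gamma(r,s)t,\\
D\gamma(r,x)&=r\gamma(x)-\gamma(rx)+\gamma(r,\partial x),\\
D\gamma(x,s)&=\gamma(x)s-\gamma(xs)+\gamma(\partial x,s),\\
D\gamma(X)&=\gamma(\partial X).
\end{align*}
(The list in the arXiv version of \cite{JP} differs in some signs and
lacks the right side of (C3).)

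For a sum $w$ of elements of an abelian group, let $\nu(w)$ be the
1-chain obtained by adding up the pairs $\pair ab$ over all subterms
$a+b$ of $w$. Directly from the definition of $\partial$ we get
\begin{align}
\nu((a+b)+(c+d))-\nu((a+c)+(b+d))&=\partial\mat abcd,\label{nu4}\\
\nu((a+b)+c)-\nu(a+(b+c))&=\partial\mat ab0c+\pair a0-\pair0c.\label{nu3}
\end{align}

Now fix a normalized function $\ph(X)$ satisfying (C8), and assign
elements of $R$ to the variables. A \emph{move} changes a sum in one
of two ways. It replaces a subterm $(a+b)+(c+d)$ by $(a+c)+(b+d)$, and
then has the value $\ph\mat abcd$; or it replaces a subterm $a$ by
$a+0$ or $0+a$, and then has the value $0$. A move may also be made
backwards, with the opposite value. The following lemma is the main
step. The homotopy in its proof is the classical one expressing the
additivity of $Q$ (see \cite{EM}, \cite{L}).

\begin{Lemma}\label{loop}
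The values of the moves along any closed path of sums add up to zero.
\end{Lemma}

\begin{proof}
Let $A$ be the free abelian group on the variables. The image of
$\nu(w)$ in $Q_1(A)$ is unchanged by moves of the second kind. So by
\eqref{nu4} the matrices of the moves of the first kind, taken with
their signs, add up to a cycle $z\in Q_2(A)$. We must show that
$\ph(f_*z)=0$ for every homomorphism $f:A\to R$.

Given $f,g:A\to R$ and a cube $Y$ in $A$, let $hY$ be the cube whose
faces in the first direction are $fY$ and $gY$. Then $h$ respects
degeneracy, and
\[
\partial h+h\partial=f_*+g_*-(f+g)_*.
\]
By (C8), therefore, $\ph(f_*z)$ is additive in $f$, and we may assume
that $f$ kills all variables but one. As no variable is repeated in a
sum, each matrix in $f_*z$ now has at most one nonzero entry, and is
degenerate.
\end{proof}

\section{The cocycle of a categorical ring}

Let $\sS$ be the groupoid whose objects are the elements of $R$ and
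whose only arrows are automorphisms $\beta:r\to r$, $\beta\in B$,
composed by addition. The sum and the product of $\beta:r\to r$ and
$\beta':s\to s$ are $\beta+\beta'$ and $\beta s+r\beta'$. These
operations satisfy the ring axioms strictly, and $B$ is abelian. Hence
a constraint on $\sS$ is just an arbitrary $B$-valued function of its
variables, and a diagram commutes when its two paths have the same
total value. We begin with the addition.

\begin{Proposition}\label{add}
Passing to the interchange is a bijection from the symmetric monoidal
structures on $(\sS,+,0)$ with $\lambda=\rho=0$ to the normalized
functions $\ph(X)$ satisfying \textup{(C8)}. The associativity and
symmetry constraints are $\ph\mat rs0t$ and $\ph\mat0rs0$.
\end{Proposition}

\begin{proof}
Given a structure, coherence yields the last assertion and shows that
$\ph$ is normalized. It also equates the two ways of reversing, by
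three interchanges of adjacent indices, the order of summation over a
3-cube $W$. With $T_i=\ph(W_i^0)+\ph(W_i^1)$ and
$S_i=\ph(W_i^0+W_i^1)$, this reads $S_3+T_2+S_1=T_1+S_2+T_3$, which is
(C8).

Conversely, given $\ph$, define the two constraints as stated. They
are the values of the paths
\begin{gather*}
(r+s)+t\to(r+s)+(0+t)\to(r+0)+(s+t)\to r+(s+t),\\
r+s\to(0+r)+(s+0)\to(0+s)+(r+0)\to s+r.
\end{gather*}
Each axiom of a symmetric monoidal category thereby becomes a closed
path of moves, and so does the assertion that the resulting
interchange is $\ph$. They all hold by \eqref{loop}.
\end{proof}

Fix such an additive structure. Any choice of the remaining
constraints extends $\ph(X)$ to a 3-cochain, not necessarily
normalized: $\ph(r,s,t)$ is the associativity constraint of the
product, and $\ph(r,x)$, $\ph(x,s)$ are the distributors of $L_r$,
$R_s$.

Let $P$, $P'$ be composites or sums of functors $L_r$, $R_s$, with
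distributors $p(x)$, $p'(x)$. Then $PP'$ has the distributor
$Pp'(x)+p(P'x)$, and $p_w=p(\nu(w))$. The two shapes of axiom thus
become
\begin{align*}
\theta:P\to P'\text{ is additive}&\iff
p'(x)-p(x)=\theta(\partial x),\tag{A}\\
P\text{ preserves }\theta:w\to w'&\iff
P\theta(r,s,\dots)-\theta(Pr,Ps,\dots)=p(\nu(w)-\nu(w')).\tag{B}
\end{align*}

\begin{Proposition}\label{dict}
The chosen constraints make $\sS$ a categorical ring if and only if
$D\ph=0$, the values $\ph(r,x)$ and $\ph(x,r)$ for degenerate $x$ do
not depend on $x$, and for some $e\in B$
\begin{equation}\label{units}
\lambda_\cdot(s)=es-\ph(1,1,s),\qquad\rho_\cdot(r)=re+\ph(r,1,1).
\end{equation}
\end{Proposition}

\begin{proof}
The pentagon for the product is (C1). Rule (A), applied to
\[
L_{rs}\to L_rL_s,\qquad R_tL_r\to L_rR_t,\qquad R_tR_s\to R_{st},
\qquad L_{x_0+x_1}\to L_{x_0}+L_{x_1},
\]
gives (C2), (C3), (C4), (C5) respectively; in the last case the target
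has the distributor $\ph(x_0,y)+\ph(x_1,y)+\ph(xy)$. By (B) and
\eqref{nu4}, axiom (c) is (C6) together with (C7). Granted these,
\eqref{nu3} turns axiom (d) into $p\pair a0=p\pair0c$ for all
$a,c\in R$, where $p$ is the distributor of any $L_r$ or $R_r$.

There remain the axioms involving $1$. The triangle reads
$\ph(r,1,s)+r\lambda_\cdot(s)=\rho_\cdot(r)s$, and (C1) gives
$\ph(1,1,1)=0$. Putting $r=1$ or $s=1$, we see that the triangle
forces \eqref{units}, with $e=\lambda_\cdot(1)=\rho_\cdot(1)$.
Conversely, under \eqref{units} the triangle is (C1) at $(r,1,1,s)$.
By (A), the additivity of $\lambda_\cdot$ is then (C2) at $(1,1,x)$,
and that of $\rho_\cdot$ is (C4) at $(x,1,1)$.
\end{proof}

Call a categorical ring structure on $\sS$ \emph{reduced} if
$\lambda=\rho=0$ and its cocycle is normalized. By \eqref{add} and
\eqref{dict}, every normalized 3-cocycle belongs to a reduced
structure; one may take $e=0$.

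\begin{Proposition}\label{reduce}
Every categorical ring $\sR$ with $\pi_0(\sR)=R$, $\pi_1(\sR)=B$
admits congruences to and from a reduced one.
\end{Proposition}

\begin{proof}
Choose an object $fr$ in each class $r$, with $f0=0$, and send
$\beta:r\to r$ to the automorphism of $fr$ with label $\beta$. This is
an equivalence $f:\sS\to\sR$, and by \eqref{label} any choice of
isomorphisms $f_+(r,s)$, $f_\cdot(r,s)$ is natural. Take $f_0=\id$,
$f_+(0,r)=\lambda^{-1}$, $f_+(r,0)=\rho^{-1}$, and choose the other
comparison maps arbitrarily. Now \eqref{transport} gives a structure
on $\sS$ with $\lambda=\rho=0$, and congruences both ways. It remains
to normalize its cocycle $\ph$.

Put $o=\pair00$. For every degenerate $x$ one has $\partial x=[0]$,
and $\ph(r,x)=\ph(r,o)$, $\ph(x,s)=\ph(o,s)$ by \eqref{dict}.
Composing $f_\cdot(r,s)$ with an automorphism of label $\eta(r,s)$
subtracts $\eta(r,\partial x)$ from $\ph(r,x)$ and
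$\eta(\partial x,s)$ from $\ph(x,s)$. Choose $\eta$ with
$\eta(r,0)=\ph(r,o)$ and $\eta(0,s)=\ph(o,s)$; these agree at $(0,0)$
by (C5) with $x=y=o$. Then the new $\ph(r,x)$ and $\ph(x,s)$ vanish
for degenerate $x$. The other normalization conditions are (C2)--(C5)
with $x=o$, and (C5) with $y=o$.
\end{proof}

\begin{Proposition}\label{maps}
There is a congruence from one reduced structure to another if and
only if their cocycles $\ph$, $\ph'$ are cohomologous.
\end{Proposition}

\begin{proof}
By \eqref{label}, the functor underlying a congruence is the identity
of $\sS$. Record comparison maps for this functor by $f_0,f_1\in B$
and the 2-cochain $\gamma(x)=f_+(x_0,x_1)$,
$\gamma(r,s)=-f_\cdot(r,s)$. A constraint $w\to w'$, with the values
$\theta$ and $\theta'$ in the two structures, is preserved when
$\theta-\theta'=f_w-f_{w'}$. For left distributivity, say, we have
$f_w=r\gamma(x)-\gamma(r,x_0+x_1)$ and
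$f_{w'}=\gamma(rx)-\gamma(r,x_0)-\gamma(r,x_1)$, with difference
$D\gamma(r,x)$. Put $\psi=\ph-\ph'-D\gamma$. In this way the
conditions for a 2-homomorphism become:
\begin{enumerate}
\item[(i)] $\psi(r,s,t)=\psi(r,x)=\psi(x,s)=0$, for the associativity
of the product and for distributivity;
\item[(ii)] $\gamma(x)=-f_0$ for degenerate $x$, for $\lambda$ and
$\rho$;
\item[(iii)] $\psi\mat rs0t=0$, for the associativity of the addition,
by (ii) and \eqref{nu3};
\item[(iv)] $\lambda_\cdot(s)-\lambda'_\cdot(s)=f_1s-\gamma(1,s)$ and
$\rho_\cdot(r)-\rho'_\cdot(r)=rf_1-\gamma(r,1)$.
\end{enumerate}
If $\ph-\ph'=D\gamma$ with $\gamma$ normalized, then all four hold
with $f_0=0$ and $f_1=e-e'+\gamma(1,1)$; for (iv) use \eqref{units}.

Conversely, suppose that they hold. Add to $\gamma$ the coboundary of
the constant 1-cochain $-f_0$. This does not change $\psi$, and now
$\gamma(x)=0$ for degenerate $x$. Then $\psi(r,o)=\psi(o,r)=0$ gives
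$\gamma(r,0)=\gamma(0,r)=0$. So $\gamma$ is normalized and $\psi$ is a
normalized cocycle. By (iii), the additive structure attached to
$\psi$ in \eqref{add} has zero associativity constraint. Its
interchange therefore depends only on the two entries being exchanged,
and
\[
\psi\mat rstu=\psi\mat sstt=\psi(\pair st\pair11)=0
\]
by (C5) and (i). Thus $\ph-\ph'=D\gamma$.
\end{proof}

The congruences constructed in \eqref{reduce} and \eqref{maps}
preserve the symmetry too, so it makes no difference whether this is
demanded of 2-homomorphisms. For a categorical ring $\sR$, let
$\chi(\sR)$ be the class of the cocycle of a reduced structure as in
\eqref{reduce}. Composing congruences and applying \eqref{maps}, we
find that $\chi(\sR)$ does not depend on the choice, and that a
congruence $\sR\to\sR'$ exists exactly when $\chi(\sR)=\chi(\sR')$.
Since every normalized cocycle belongs to a reduced structure, we
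arrive at

\begin{Theorem}\label{main}
Let $R$ be a ring and $B$ an $R$-bimodule. Then $\chi$ is a bijection
\[
\Crext(R;B)\to H^3(R;B)
\]
from the congruence classes of categorical rings with $\pi_0=R$ and
$\pi_1=B$, inducing the given bimodule structure, to the third
Mac~Lane cohomology group.\qed
\end{Theorem}

\begin{Remark}\label{needed}
The theorem is false if (d) is omitted from \eqref{ring}. The
following is a variant of Quang's example \cite[Appendix]{Q}. Let
$R=B=\mathbb F_2[\epsilon]/(\epsilon^2)$, with the derivation
$k(a+b\epsilon)=b\epsilon$. Give $\sS$ the left distributor
$\ph(r,x)=k(r)x_0$, and let all other constraints be zero. Then
(C1)--(C8) hold, so the proof of \eqref{dict} shows that (a)--(c) are
satisfied, whereas (d) fails because
$\ph(\epsilon,\pair10)\ne\ph(\epsilon,\pair00)$. A congruence is an
equivalence by \eqref{label}, so by the conjugation argument of
\eqref{transport} its source satisfies (d) if and only if its target
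does. Omitting (d) therefore adds at least one class and merges none.
As $H^3(R;B)$ is finite here, no bijection can exist.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{A} E.~Aldrovandi, \emph{Biextensions, bimonoidal functors,
multilinear functor calculus, and categorical rings}, Theory Appl.
Categ. \textbf{32} (2017), 889--969.

\bibitem{DP} K.~Do\v sen and Z.~Petri\'c, \emph{Medial commutativity},
arXiv:math/0610934.

\bibitem{EM} S.~Eilenberg and S.~Mac~Lane, \emph{Homology theories for
multiplicative systems}, Trans. Amer. Math. Soc. \textbf{71} (1951),
294--330.

\bibitem{E1} J.~Elgueta, \emph{An alternative description of symmetric
monoidal categories, and symmetric 2-groups}, arXiv:2512.20717.

\bibitem{E2} J.~Elgueta, \emph{On the (algebraic) notion of 2-ring},
arXiv:2604.10154.

\bibitem{JP} M.~Jibladze and T.~Pirashvili, \emph{Third Mac Lane
cohomology via categorical rings}, J. Homotopy Relat. Struct.
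\textbf{2} (2007), no.~2, 187--216; arXiv:math/0608519.

\bibitem{K} G.~M. Kelly, \emph{Doctrinal adjunction}, Category
Seminar, Lecture Notes in Math. 420, Springer, 1974, 257--280.

\bibitem{L} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Springer,
1998.

\bibitem{ML} S.~Mac~Lane, \emph{Homologie des anneaux et des modules},
Colloque de topologie alg\'ebrique, Louvain, 1956, 55--80.

\bibitem{CWM} S.~Mac~Lane, \emph{Categories for the working
mathematician}, 2nd ed., Springer, 1998.

\bibitem{Q} N.~T. Quang, \emph{Cohomological classification of
Ann-categories}, arXiv:1105.5187.

\bibitem{QHT} N.~T. Quang, D.~D. Hanh and N.~T. Thuy, \emph{On the
axiomatics of Ann-categories}, JP J. Algebra Number Theory Appl.
\textbf{11} (2008), 59--72.

\bibitem{S} H.~X. S\'\i nh, \emph{Gr-cat\'egories}, Thesis, Paris,
1975.

\end{thebibliography}

\end{document}
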